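# Heat kernels and closed geodesics on nilpotent coverings: a short proof by squaring the error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Katsuda's all-order expansions for heat kernels and prime closed geodesics on nilpotent coverings. Two-scale expansion describes the action of the heat semigroup on slowly varying kernels. The semigroup law then turns a slowly varying approximation at time $t$ into one at time $2t$ whose error is the square of the original error. No representation theory of the deck group is needed. The proof also shows that the odd half-orders always vanish.

## 1. Results

Let $M$ be a closed connected Riemannian manifold or a finite connected graph. Let $X\to M$ be a connected normal covering whose deck group $\Gamma\ne1$ is finitely generated, torsion-free and nilpotent, with growth degree $d$.

On a manifold, $\Delta\ge0$ is the Laplacian and $k_X(t,x,y)$ is the kernel of $e^{-t\Delta}$. On a graph, each vertex has mass equal to its degree, $P$ is the simple random walk operator, and $\Delta=I-P$. There $k_X(t,x,y)$ is the kernel of $P^t$ for $t\in\mathbb N$, so the transition probability is $\deg(y)k_X(t,x,y)$. In both cases $V$ is the total mass of $M$.

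The sign $\sim$ means that truncating the series at any point leaves an error of the order of the next power. The constant $\kappa>0$ is defined in §2.

**Theorem A.** *If $X$ is not a bipartite graph, then, locally uniformly in $x,y$,*
$$k_X(t,x,y)\sim t^{-d/2}\sum_{j\ge0}C_j(x,y)\,t^{-j},\qquad C_0=\kappa/V .$$
*If $X$ is a bipartite graph, the same holds with the series multiplied by $1+(-1)^{t+\operatorname{dist}(x,y)}$.*

**Theorem B.** *Let $M$ be a compact Riemann surface of curvature $-1$, let $\Phi:\pi_1(M)\to\Gamma$ be onto, and let $\alpha\in\Gamma$ be central. The number of oriented prime closed geodesics of length at most $T$ with image $\alpha$ satisfies*
$$\pi(T,\Phi,\alpha)\sim \frac{e^T}{T^{1+d/2}}\sum_{j\ge0}C_j^{\rm geo}(\alpha)\,T^{-j},\qquad C_0^{\rm geo}=\kappa .$$

In §8 we write $\kappa$ as the convergent spectral zeta integral of [K1].

**Previous work.** For abelian $\Gamma$, Theorem A is due to Kotani and Sunada [KS] (see [MT] for recent refinements), and Theorem B is due to Phillips and Sarnak [PS]. For nilpotent groups and covering graphs, Alexopoulos [A] and Ishiwata [I] obtained the leading term with an error bound. Namba [N] obtained Edgeworth expansions against smooth test functions.

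The all-order nilpotent expansions are the two main theorems of Katsuda [K1], whose argument is the only earlier one I know. It uses the Floquet–Bloch theory of [K2], which involves restrictions of Kirillov representations, Howe's classification and a finitely additive Plancherel functional. It then uses iterated-integral gauges, a large-denominator spectral transfer, and trace estimates for Rockland operators.

**What is new.**

1. The proof below uses none of that machinery. It also uses no earlier limit theorem and no long-time heat kernel estimate on $X$.
2. In [K1] the expansions are in powers of $t^{-1/2}$ and $T^{-1/2}$, and the vanishing of the odd terms is conditional on a parity symmetry. Here it is unconditional.
3. Bipartite coverings are included. The non-bipartiteness hypothesis in [K1] must be placed on $X$ rather than $M$, as the line covering a triangle shows.

Two-scale expansion is classical [BLP], and homogenization was applied to groups of polynomial growth by Alexopoulos [A]. Contraction to the graded group is also standard [DERS]. The step that makes the proof short is in §5. It is analogous to the Newton–Schulz iteration for an inverse.

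## 2. Classical inputs

**(F1) Malcev coordinates** [CG, Ch. 5]. The group $\Gamma$ is a lattice in a simply connected nilpotent Lie group $G$. Its Lie algebra has a basis $e_1,\dots,e_n$, adapted to the lower central series, such that
$$u\mapsto\exp(u_1e_1)\cdots\exp(u_ne_n)$$
identifies $\mathbb R^n$ with $G$ and $\mathbb Z^n$ with $\Gamma$. Let $w_i\geq 1$ be the depth of $e_i$ in the series. Call $i$ *horizontal* if $w_i=1$. The horizontal coordinates are homomorphisms $G\to\mathbb R$.

For real $\varepsilon\neq0$, **of either sign**, put
$$\delta_\varepsilon u=(\varepsilon^{w_i}u_i)_i,\qquad u\cdot_\varepsilon v=\delta_\varepsilon(\delta_\varepsilon^{-1}u\cdot\delta_\varepsilon^{-1}v).$$
This group law has structure constants $\varepsilon^{w_k-w_i-w_j}c_{ij}^k$, where the constants $c_{ij}^k$ of $G$ vanish unless $w_k\ge w_i+w_j$. By the Campbell–Hausdorff formula, its product and inverse are polynomial in all variables, including $\varepsilon$. At $\varepsilon=0$ they define the associated graded group $G_0$. We write $*$ for convolution on $G_0$ with respect to $du$.

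**(F2) Word length** (Bass, Guivarc'h; see [G]). We have $d=\sum w_i$. The word length $|\gamma|_\Gamma$ is comparable to $\rho(\gamma)$, where $\rho(u)=\max_i|u_i|^{1/w_i}$.

**(F3) The heat kernel of $G_0$** [FS, Ch. 1]. For horizontal $i$, let $Y_i$ be the right-invariant vector field on $G_0$ equal to $\partial_i$ at $0$. Let $\omega_i$ be the harmonic 1-form on $M$ that lifts to $dF_i$ with $F_i(\gamma x)=F_i(x)+\gamma_i$. Put
$$\mathcal R=-\sum_{i,j}(\omega_i,\omega_j)_{L^2(M)}\,Y_iY_j,\qquad \mathcal L=\mathcal R/V .$$
On a graph the inner product is a sum over unoriented edges. The Gram matrix is positive definite, so $\mathcal L$ is a sub-Laplacian. Its heat kernel $h_\tau$ is a Schwartz probability density, and
$$h_\tau(u^{-1})=h_\tau(u),\qquad h_\sigma*h_\tau=h_{\sigma+\tau},\qquad h_\tau(\delta_{\sqrt\tau}u)=\tau^{-d/2}h_1(u).$$
We define
$$\kappa=h_1(0)=\|h_{1/2}\|_2^2>0 .$$

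If $f$ is a Schwartz function with values in a Banach space, then $h_\tau*f$ is smooth in $\tau\ge0$ as a Schwartz function. Indeed, $h_\tau*f(u)=\int h_1(v)f((\delta_{\sqrt\tau}v)^{-1}u)\,dv$ is continuous in $\tau\geq0$ in the Schwartz topology, and its derivative is $-\mathcal L(h_\tau*f)=-h_\tau*\mathcal Lf$.

**(F4) The kernel at time one.** For both manifolds and graphs, let $k(x,y)$ be the kernel of $e^{-\Delta}$ on $X$. It is continuous, strictly positive, symmetric and $\Gamma$-invariant. It satisfies
$$\int k(x,y)\,dy=1,\qquad k(x,y)\le Ce^{-\operatorname{dist}(x,y)}.$$
For manifolds the bound follows from [CLY]. For graphs, expand $e^{-\Delta}=e^{-1}\sum P^m/m!$.

## 3. Slowly varying kernels

Until §6 we work with the bounded operators
$$L=I-e^{-\Delta},\qquad E=E_\varepsilon=e^{-L/\varepsilon^2}.$$
Note that $0\le L\le I$.

Fix a bounded measurable fundamental domain $D\subset X$. Let $H=L^2(D;\mathbb R)=L^2(M;\mathbb R)$, and let $\Pi$ be the orthogonal projection of $H$ onto the constants. Identify $L^2(X)$ with $\ell^2(\Gamma;H)$ by $f(\gamma)(x)=f(\gamma^{-1}x)$. Then $e^{-\Delta}$ is a convolution:
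$$(e^{-\Delta}f)(\gamma)=\sum_\eta p(\eta)f(\eta^{-1}\gamma),$$
where $p(\eta)\in B(H)$ has kernel $k(x,\eta y)$. We have $p(\eta)^*=p(\eta^{-1})$. Since $X$ is quasi-isometric to $\Gamma$, (F2) and (F4) show that $\|p(\eta)\|$ decreases faster than every power of $|\eta|$.

A *symbol* is a smooth function $a(\varepsilon,u)$ from $\mathbb R\times\mathbb R^n$ to $B(H)$ which, with all its derivatives, decreases rapidly in $u$, locally uniformly in $\varepsilon$. Its *principal part* is $a^0=a(0,\cdot)$. Define
$$[a]=[a]_\varepsilon=\text{ convolution on }\ell^2(\Gamma;H)\text{ by }\ \gamma\mapsto|\varepsilon|^d\,a(\varepsilon,\delta_\varepsilon\gamma).$$
For operators, $O(\varepsilon^N)$ refers to the operator norm as $\varepsilon\to0$ from both sides. For symbols, it means $\varepsilon^N$ times a symbol. By Taylor's formula, $a=a^0+O(\varepsilon)$.

**Lemma 1.** *Let $a,b$ be symbols. With products and inverses taken for the law $\cdot_\varepsilon$, the following are symbols:*
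$$a^*(\varepsilon,u)=a(\varepsilon,u^{-1})^*,\qquad (a\star b)(\varepsilon,u)=\int a(\varepsilon,v)\,b(\varepsilon,v^{-1}u)\,dv,$$
$$(\mathbf La)(\varepsilon,u)=a(\varepsilon,u)-\sum_\gamma p(\gamma)\,a\big(\varepsilon,(\delta_\varepsilon\gamma)^{-1}u\big).$$
*Moreover $\limsup_{\varepsilon\to0}\|[a]\|\le\int\|a^0(u)\|\,du$, and for every $N$,*
$$[a]^*=[a^*],\qquad L[a]=[\mathbf La],\qquad [a][b]=[a\star b]+O(\varepsilon^N).$$

*Proof.* The group operations are polynomial. So differentiation introduces only polynomial factors, and for bounded $\varepsilon$,
$$1+|u|\le C(1+|u^{-1}|)^C,\qquad 1+|u|\le C(1+|v|)^C(1+|v^{-1}u|)^C.$$
This proves the first claim. It also shows that $c(u,v)=a(\varepsilon,v)b(\varepsilon,v^{-1}u)$ is Schwartz in $(u,v)$, uniformly for $|\varepsilon|\le1$.

The norm of $[a]$ is at most the Riemann sum $|\varepsilon|^d\sum_\gamma\|a(\varepsilon,\delta_\varepsilon\gamma)\|$, which tends to $\int\|a^0\|$. The formulas for $[a]^*$ and $L[a]$ follow from the definitions.

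Finally, put $u=\delta_\varepsilon\gamma$. The kernel of $[a][b]$ at $\gamma$ is $|\varepsilon|^d$ times
$$|\varepsilon|^d\sum_{\eta\in\mathbb Z^n}c(u,\delta_\varepsilon\eta)=\sum_{m\in\mathbb Z^n}\hat c(u,\delta_\varepsilon^{-1}m),$$
by ordinary Poisson summation in $v$. The term $m=0$ is $(a\star b)(\varepsilon,u)$. The other terms sum to $O(|\varepsilon|^N(1+|u|)^{-n-1})$. By the Riemann sum bound, they contribute an operator of norm $O(\varepsilon^N)$. ∎

We need the first three Taylor coefficients of $\mathbf L$. Put $Y_\gamma=\sum\gamma_iY_i$, summed over horizontal $i$. The translation $f\mapsto f((\delta_\varepsilon\gamma)^{-1}\cdot_\varepsilon u)$ has the expansion
$$1-\varepsilon Y_\gamma+\varepsilon^2W_\gamma+\cdots,$$
where $W_\gamma$ is a differential operator with coefficients polynomial in $(\gamma,u)$. The translations by $\gamma$ and $\gamma^{-1}$ are mutually inverse, so
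$$W_\gamma+W_{\gamma^{-1}}=Y_\gamma^2.\tag{1}$$
We obtain $\mathbf La=(L_0+\varepsilon L_1+\varepsilon^2L_2)a+O(\varepsilon^3)$, where
$$L_0=I-\sum p(\gamma),\qquad L_1=\sum p(\gamma)Y_\gamma,\qquad L_2=-\sum p(\gamma)W_\gamma .$$
Here $L_0=I-e^{-\Delta_M}$. Since $M$ is compact and connected, there is a bounded symmetric operator $R$ on $H$ with $RL_0=L_0R=I-\Pi$.

**Lemma 2.** *We have $\Pi L_1\Pi=0$ and $\Pi(L_2-L_1RL_1)\Pi=\mathcal L\,\Pi$.*

*Proof.* Write $L_1=\sum B_iY_i$ with $B_i=\sum_\gamma\gamma_i\,p(\gamma)$. Each $B_i$ is real and skew-symmetric, so $\Pi B_i\Pi=0$.

By (1) and $\Pi p(\gamma)\Pi=\Pi p(\gamma^{-1})\Pi$, the second operator equals $-V^{-1}\sum q_{ij}Y_iY_j\Pi$, with the symmetric matrix
$$q_{ij}=\tfrac12\sum_\gamma\gamma_i\gamma_j\langle p(\gamma)1,1\rangle-\langle RB_j1,B_i1\rangle .$$
To identify $q$, fix real numbers $\xi_i$ and put
$$F=\sum\xi_iF_i,\quad \omega=\sum\xi_i\omega_i,\quad B=\sum\xi_iB_i,\quad \xi(\gamma)=\sum\xi_i\gamma_i,\quad \phi=F|_D .$$
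The function $F$ is harmonic and Lipschitz, so $e^{-\Delta}F=F$. On $D$ this reads $L_0\phi=B1$. Hence $\langle\phi,B1\rangle=\langle RB1,B1\rangle$.

The function $-\Delta(F^2)$ is $\Gamma$-invariant, with integral $2\|\omega\|^2$ over $M$. Since $e^{-\Delta}F^2-F^2=-\int_0^1e^{-s\Delta}\Delta(F^2)\,ds$, we get
$$2\|\omega\|^2=\int_D\Big(\sum_\gamma p(\gamma)\big[(\phi+\xi(\gamma))^2\big]-\phi^2\Big)=\sum_\gamma\xi(\gamma)^2\langle p(\gamma)1,1\rangle-2\langle\phi,B1\rangle .$$
The right side is $2\sum q_{ij}\xi_i\xi_j$. Thus $q_{ij}=(\omega_i,\omega_j)$. ∎

## 4. Two-scale expansion

**Lemma 3.** *For every symbol $a$ and every $N\geq1$ there is a symbol $b$ with*
$$E[a]=[b]+O(\varepsilon^N),\qquad b^0=h_1*\Pi a^0 .$$

*Proof.* Let symbols depend smoothly on a time $\tau\in[0,1]$, and put $\Box=\varepsilon^2\partial_\tau+\mathbf L$. Given symbols $f(\tau,u)$ and $g(u)$ independent of $\varepsilon$, define
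$$c_0=h_\tau*\Pi g+\int_0^\tau h_\sigma*\Pi f(\tau-\sigma)\,d\sigma,\qquad c_1=-RL_1c_0,\qquad c_2=Rr,$$
where $r=f-\partial_\tau c_0-L_2c_0-L_1c_1$.

Then $c_0=\Pi c_0$ and $(\partial_\tau+\mathcal L)c_0=\Pi f$. Lemma 2 gives $\Pi L_1c_0=0$ and $\Pi r=0$. Therefore $L_0c_0=0$, $L_0c_1=-L_1c_0$ and $L_0c_2=r$. These three equations say that
$$\Box(c_0+\varepsilon c_1+\varepsilon^2c_2)=\varepsilon^2f+O(\varepsilon^3).\tag{2}$$

Start with the solution of (2) for $f=0$ and $g=a^0$. Whenever the current error is $\varepsilon^{j+2}f+O(\varepsilon^{j+3})$ with $j\ge1$, subtract $\varepsilon^j$ times the solution for this $f$ and $g=0$. After finitely many steps we have a symbol $c(\tau)$ with
$$\Box c=O(\varepsilon^{N+2}),\qquad c(\tau)^0=h_\tau*\Pi a^0 .$$
The $\tau$-derivative of $e^{-(1-\tau)L/\varepsilon^2}[c(\tau)]$ has norm at most $\varepsilon^{-2}\|[\Box c]\|$. Integrating gives
$$E[c(0)]=[c(1)]+O(\varepsilon^N).$$

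The symbols $c(0)$ and $\mathbf L^NR^Na$ have principal parts $\Pi a^0$ and $(I-\Pi)a^0$. So
$$a=c(0)+\mathbf L^NR^Na+\varepsilon\tilde a$$
for some symbol $\tilde a$. The spectral theorem gives $\|EL^N\|=O(\varepsilon^{2N})$. Hence
$$E[a]=[c(1)]+\varepsilon E[\tilde a]+O(\varepsilon^N).$$
Apply the same identity to $\tilde a$, and continue for $N$ steps. ∎

**Lemma 4.** *As $\varepsilon\to0$, we have $\|E-[h_1\Pi]\|\to0$.*

*Proof.* Put $(S_\eta f)(\gamma)=\Pi f(\eta^{-1}\gamma)$. For fixed $\eta$, the kernel $k(x,\eta y)$ has a positive lower bound on $D\times D$. By Jensen's inequality,
$$\|f-S_\eta f\|^2\le\frac1V\sum_\gamma\iint_{D\times D}|f(\gamma x)-f(\gamma\eta y)|^2\,dx\,dy\le C_\eta\langle Lf,f\rangle,$$
because $\langle Lf,f\rangle=\frac12\iint_{X\times X} k(x,y)|f(x)-f(y)|^2\,dx\,dy$.

The $S_\eta$ are contractions and $S_\eta S_{\eta'}=S_{\eta\eta'}$. Telescoping along a shortest word for $\eta$ therefore gives
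$$\|f-S_\eta f\|\le C(1+|\eta|_\Gamma)\|L^{1/2}f\|,$$
with $C$ independent of $\eta$. Now use $\|L^{1/2}E\|\le|\varepsilon|$ and take adjoints. Since $S_\eta^*=S_{\eta^{-1}}$, (F2) yields
$$\|E-ES_\eta\|\le C\big(|\varepsilon|+\rho(\delta_\varepsilon\eta)\big).$$

Fix $\tau>0$. Then $[h_\tau\Pi]=\sum_\eta|\varepsilon|^dh_\tau(\delta_\varepsilon\eta)S_\eta$, and the sum of the weights tends to $1$. Thus
$$\limsup_{\varepsilon\to0}\|E-E[h_\tau\Pi]\|\le C\int\rho\,h_\tau=C'\sqrt\tau .$$
By Lemma 3, $E[h_\tau\Pi]=[h_{1+\tau}\Pi]+O(\varepsilon)$. So Lemma 1 gives
$$\limsup_{\varepsilon\to0}\|E-[h_1\Pi]\|\le C'\sqrt\tau+\|h_{1+\tau}-h_1\|_{L^1}.$$
Let $\tau\to0$. ∎

## 5. Squaring the error

Lemma 3 applies only to slowly varying data, whereas the heat kernel starts from a point mass. The next argument removes this restriction.

**Proposition 5.** *For every $N$ there is a symbol $a$ with $a^0=h_1\Pi$ and $E=[a]+O(\varepsilon^N)$.*

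*Proof.* Let $a$ be any symbol with $a^0=h_1\Pi$. Then
$$(E-[a])^*(E-[a])=E^2-\Big(E[a]+(E[a])^*-[a]^*[a]\Big).$$
Fix $K\geq1$. By Lemmas 1 and 3, the large bracket equals $[c]+O(\varepsilon^K)$ for a symbol $c$ with
$$c^0=(h_2+h_2-h_2)\Pi=h_2\Pi.$$
We have $E_\varepsilon^2=E_{\varepsilon/\sqrt2}$. Also $[c]_\varepsilon=[a']_{\varepsilon/\sqrt2}$, where
$$a'(\varepsilon,u)=2^{d/2}c(\sqrt2\,\varepsilon,\delta_{\sqrt2}u).$$
The principal part of $a'$ is again $h_1\Pi$, and
$$\big\|(E-[a'])_{\varepsilon/\sqrt2}\big\|\le\big\|(E-[a])_\varepsilon\big\|^2+O(|\varepsilon|^K).\tag{3}$$

Taking $K=2N$ shows that the statement for $N$ implies the statement for $2N$. It remains to prove it for $N=1$.

Put $z(\varepsilon)=\|E-[h_1\Pi]\|/|\varepsilon|$. Apply (3) with $a=h_1\Pi$, and note that $[a']=[h_1\Pi]+O(\varepsilon)$. By Lemma 4 we have $\|E-[h_1\Pi]\|\le\frac12$ for small $\varepsilon$. Hence, for some $\varepsilon_0>0$,
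$$z(\varepsilon/\sqrt2)\le z(\varepsilon)/\sqrt2+C\qquad(0<|\varepsilon|\le\varepsilon_0).$$
The function $z$ is bounded for $\varepsilon_0/\sqrt2\le|\varepsilon|\le\varepsilon_0$. By iteration it is bounded for $0<|\varepsilon|\le\varepsilon_0$. ∎

## 6. Pointwise expansions

Put $k_x=k(x,\cdot)$. If $e^{2\lambda}f(\lambda)$ is bounded on the spectrum of $\Delta$, then $f(\Delta)$ has the continuous kernel
$$f(\Delta)(x,y)=\langle e^{2\Delta}f(\Delta)k_y,k_x\rangle .\tag{4}$$
The following proposition serves for manifolds, graphs and geodesics.

**Proposition 6.** *Let $\psi$ be real and smooth near $0$, with $\psi(0)=0$ and $\psi'(0)=1$. For sufficiently small $\lambda_0>0$, put $f_t=1_{[0,\lambda_0]}\,e^{-t\psi}$. Then, locally uniformly in $x,y$,*
$$f_t(\Delta)(x,y)\sim t^{-d/2}\sum_{j\ge0}C_j^\psi(x,y)\,t^{-j},\qquad C_0^\psi=\kappa/V.$$

*Proof.* All estimates below are locally uniform in $x,y$. By the spectral theorem,
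$$m(t):=\langle e^{-tL}k_y,k_x\rangle=\int_{[0,1]}e^{-t\mu}\,d\nu(\mu)$$
for a signed measure $\nu$ of total variation at most $\|k_x\|\|k_y\|$.

*Step 1: expansion of $m$.* By Proposition 5,
$$|\varepsilon|^{-d}m(\varepsilon^{-2})=\sum_{\gamma,\eta}\big\langle a\big(\varepsilon,\delta_\varepsilon(\gamma\eta^{-1})\big)k_y(\eta),\,k_x(\gamma)\big\rangle+O(|\varepsilon|^{N-d}).$$
The vectors $k_x,k_y$ decrease rapidly, so the double sum is a smooth function of $\varepsilon\in\mathbb R$. Its value at $0$ is $h_1(0)V^{-1}\int k_x\int k_y=\kappa/V$.

The left side is even in $\varepsilon$. So the odd Taylor coefficients of order less than $N-d$ vanish. Since $N$ is arbitrary,
$$m(t)\sim t^{-d/2}\big(\kappa/V+m_1t^{-1}+m_2t^{-2}+\cdots\big).\tag{5}$$

*Step 2: differentiation.* Every derivative of $m$ is bounded on $t\geq0$. If a remainder $r$ in (5) is $O(t^{-2K})$, then $r''=O(1)$ gives
$$r'(t)=t^{K}\big(r(t+t^{-K})-r(t)\big)+O(t^{-K})=O(t^{-K}).$$
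Thus (5) can be differentiated termwise, and by induction any number of times. Consequently, for every polynomial $Q$, the integral $\int Q(t\mu)e^{-t\mu}\,d\nu$ has an expansion in the powers $t^{-d/2-j}$, $j\geq0$.

*Step 3: change of function.* Put $\mu=1-e^{-\lambda}$ and write $\psi(\lambda)=\mu(1+\vartheta(\mu))$. The function $\vartheta$ is smooth and $\vartheta(0)=0$. Choose $\lambda_0$ so that $|\vartheta|\le\frac12$ for $0\le\lambda\le\lambda_0$. With $s=t\mu$,
$$e^{2\lambda}e^{-t\psi(\lambda)}=e^{-s}(1-\mu)^{-2}e^{-s\vartheta(\mu)}.$$
Expand to order $K$ in $\mu$ with $s$ held fixed, and then substitute $\mu=s/t$. The remainder is $O(\mu^K(1+s)^Ke^{-s/2})=O(t^{-K})$. Hence
$$e^{2\lambda}f_t(\lambda)=\sum_{j<K}t^{-j}Q_j(t\mu)e^{-t\mu}+O(t^{-K}),$$
where the $Q_j$ are polynomials and $Q_0=1$. This also holds uniformly for $\lambda>\lambda_0$, where the left side is zero and the sum is exponentially small. Integrate against $\nu$, and use (4) and Step 2. ∎

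**Proof of Theorem A.** For a manifold, take $\psi(\lambda)=\lambda$. By (4), the spectrum above $\lambda_0$ contributes $O(e^{-\lambda_0t})$.

For a graph, $P^t=(I-\Delta)^t$ and the spectrum of $\Delta$ lies in $[0,2]$. Take $\psi(\lambda)=-\log(1-\lambda)$. The interval $(\lambda_0,2-\lambda_0)$ contributes an exponentially small term. It remains to treat $[2-\lambda_0,2]$.

Suppose $X$ is not bipartite. By cocompactness, every vertex $x_0$ lies on a closed walk $x_0,\dots,x_l=x_0$ of bounded odd length. Along it,
$$2f(x_0)=\sum_{i<l}(-1)^i\big(f(x_i)+f(x_{i+1})\big).$$
Squaring and summing over $x_0$ gives
$$\|f\|^2\le C\sum_{\text{edges }xy}(f(x)+f(y))^2=C\langle(2-\Delta)f,f\rangle.$$
So $[2-\lambda_0,2]$ misses the spectrum when $\lambda_0$ is small.

Suppose $X$ is bipartite. Multiplication by the sign of the bipartition conjugates $\Delta$ to $2-\Delta$. So $[2-\lambda_0,2]$ contributes $(-1)^{t+\operatorname{dist}(x,y)}$ times the contribution of $[0,\lambda_0]$. ∎

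## 7. Proof of Theorem B

We use the usual smoothing argument, as in [PS]. The class $\alpha$ is selected by integrating a kernel over the pairs $(x,\alpha x)$, as in Lott's delocalized traces [L].

Write $M=\pi_1(M)\backslash\mathbb H^2$ and $X=\ker\Phi\backslash\mathbb H^2$. For even $g\in C_c^\infty(\mathbb R)$, define $f$ by
$$f(\tfrac14+r^2)=\hat g(r)=\int g(s)e^{irs}\,ds.$$
The kernel of $f(\Delta)$ on $X$ is the sum over $\ker\Phi$ of the corresponding kernel on $\mathbb H^2$. So $f(\Delta)(x,\alpha x)$ is the sum over $\Phi^{-1}(\alpha)$. This set is a union of conjugacy classes because $\alpha$ is central. Selberg's evaluation of the contribution of each class [B, Ch. 9] gives
$$\int_Df(\Delta)(x,\alpha x)\,dx=\delta_{\alpha,1}\frac V{4\pi}\int_{\mathbb R} r\tanh(\pi r)\hat g(r)\,dr+\sum_{\substack{\mathfrak p\text{ prime},\ m\ge1\\ \Phi(\mathfrak p^m)=\alpha}}\frac{\ell(\mathfrak p)\,g(m\ell(\mathfrak p))}{2\sinh(m\ell(\mathfrak p)/2)} .\tag{6}$$

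Take $\psi(\lambda)=\frac12-\sqrt{\frac14-\lambda}$ and choose $\lambda_0<\frac14$ as in Proposition 6. Put
$$\beta=\sqrt{\tfrac14-\lambda_0},\qquad c=\tfrac15\big(\tfrac12-\beta\big),\qquad \eta=e^{-cT}.$$
Choose even smooth functions $\chi_\pm$, with $j$-th derivatives $O(\eta^{-j})$, such that
$$1_{[-T+\eta,T-\eta]}\le\chi_-\le1_{[-T,T]}\le\chi_+\le1_{[-T-\eta,T+\eta]}.$$
Apply (6) to $g(s)=\chi_\pm(s)\,2\sinh(s/2)/s$.

*The sum over geodesics.* It equals $\sum\chi_\pm(m\ell(\mathfrak p))/m$. There are $O(e^T)$ closed geodesics of length at most $T$ [B, §6.6], so the terms with $m\ge2$ contribute $O(Te^{T/2})$. The terms with $m=1$ bound $\pi(T,\Phi,\alpha)$ from above for $\chi_+$ and from below for $\chi_-$.

*The spectrum above $\lambda_0$.* Here $|\operatorname{Im}r|\le\beta$. Four integrations by parts give
$$(1+\lambda)^2|f(\lambda)|\le C\eta^{-4}e^{(1/2+\beta)T}=Ce^{(1-c)T}.\tag{7}$$
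In dimension two, $(1+\Delta)^{-1}$ maps $L^2(X)$ continuously into $H^2_{\rm loc}\subset C(X)$. Factoring out this operator on both sides shows that this part of the spectrum contributes $O(e^{(1-c)T})$ to the left side of (6). By (7), the identity term in (6) obeys the same bound.

*The spectrum in $[0,\lambda_0]$.* Here
$$f(\lambda)=\int_0^\infty g(s)\big(e^{s/2-s\psi(\lambda)}+e^{-s/2+s\psi(\lambda)}\big)\,ds,$$
and the second exponential is at most $1$. So this part contributes $\int_0^\infty\chi_\pm(s)w(s)\,ds$, where $w$ is continuous, independent of $T$, and
$$w(s)=\frac{2\sinh(s/2)}s\Big(e^{s/2}\int_Df_s(\Delta)(x,\alpha x)\,dx+O(1)\Big).$$
By Proposition 6,
$$w(s)\sim e^s s^{-1-d/2}\big(\kappa+\kappa_1s^{-1}+\kappa_2s^{-2}+\cdots\big).$$

Replacing $\chi_\pm$ by $1_{[0,T]}$ in this integral costs $O(\eta e^T)$. Combining the three parts,
$$\pi(T,\Phi,\alpha)=\int_0^Tw(s)\,ds+O(e^{(1-c)T}).$$
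Repeated integration by parts gives $\int_1^Te^ss^{-a}\,ds\sim e^TT^{-a}(1+a/T+\cdots)$. Theorem B follows. ∎

## 8. The constant as a spectral zeta integral

It remains to put $\kappa$ in the form used in [K1]. The classical Fourier inversion formula for the Lie group $G_0$ [CG, §4.3], applied to the Schwartz function $h_1$, reads
$$\kappa=\int_{\widehat{G_0}}\operatorname{Tr}e^{-\pi(\mathcal R)/V}\,d\mathfrak m(\pi).$$
By its uniqueness, the Plancherel measure $\mathfrak m$ is homogeneous of degree $d$ under dilations. Write $\pi=\theta\circ\delta_{\sqrt r}$, with $\theta$ in a Borel cross-section $\Theta$ of the dilation orbits. Then
$$d\mathfrak m=r^{d/2-1}\,dr\,d\sigma(\theta),\qquad \pi(\mathcal R)=r\,\theta(\mathcal R).$$
The measure $d\sigma$ is written $J(\theta)\,d\theta$ in [K1]. Let $\mu_i(\theta)$ be the eigenvalues of $\theta(\mathcal R)$, and let $\Gamma_{\rm E}$ be Euler's gamma function. Integrating in $r$ by Tonelli's theorem gives
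$$\kappa=\Gamma_{\rm E}(d/2)\,V^{d/2}\int_\Theta\sum_i\mu_i(\theta)^{-d/2}\,d\sigma(\theta).$$
The terms are positive and $\kappa$ is finite, so the sum and the integral converge absolutely.

Thus $C_0=\kappa/V$ and $C_0^{\rm geo}=\kappa$ are the general leading-coefficient formulas of [K1], with $A_{\rm Sel}=1$ and the amplitudes evaluated as $a_{0,i}=1/V$ and $a^{\rm geo}_{0,i}=2$.

**Normalization.** For $\Gamma=H_1(M,\mathbb Z)$ on a surface of genus $g$, the Gram matrix has determinant $1$. Hence $\kappa=(V/4\pi)^g=(g-1)^g$, which is the constant of [PS]. For the Heisenberg lattice with $\omega_1\perp\omega_2$, one gets $\kappa=V^2/(16\|\omega_1\|^2\|\omega_2\|^2)$. The Heisenberg examples in [K1] list $\kappa$ and $\kappa/2$ as the heat and geodesic constants. With Riemannian measure and oriented geodesics, they should read $\kappa/V$ and $\kappa$.
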